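\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}
\usepackage[T1]{fontenc}
\usepackage[left=1in,right=1in,top=1.1in,bottom=1.1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\CB}{\mathcal B}
\newcommand{\BB}{\mathbf B}
\newcommand{\BX}{\mathbf X}
\newcommand{\BI}{\mathbf I}
\newcommand{\BG}{\mathbf G}
\newcommand{\BJ}{\mathbf J}
\newcommand{\one}{\mathbf 1}
\newcommand{\var}{\text{-}\mathrm{var}}
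\newcommand{\sz}[1]{\llbracket #1\rrbracket}

\begin{document}

\title[Systems of rough BSDEs]{Almost sure global well-posedness for systems of rough backward SDEs driven by fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global existence and uniqueness for multidimensional backward stochastic differential equations (BSDEs) with a nonlinear rough drift, driven by an independent fractional Brownian motion with any Hurst parameter $h\in(1/3,1/2)$. The generator is random and Lipschitz, and the vector fields are smooth and bounded. No smallness, structural or Markovian assumption is made. For almost every such driver, this solves the global problem left open by Friz, Song, Zhang and Zhang.

The terminal value may be unbounded: it suffices that $\E\exp(|\xi|^a)<\infty$ for some $a>1/h-2$. This exponent is optimal, since uniqueness fails for every smaller $a$. The proof replaces the scalar comparison principle by an expansion around the equation without rough drift, and by an exponential inequality for events that depend on the past of one noise and the future of the other.
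\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $W$ be a Brownian motion and let $\BX$ be a rough path of finite $p$-variation, $2<p<3$. This paper concerns the system of rough backward stochastic differential equations
\begin{equation}\label{e:BSDE}
Y_t=\xi+\int_t^T f(r,Y_r,Z_r)\,dr+\int_t^T H(Y_r)\,d\BX_r-\int_t^T Z_r\,dW_r,\qquad t\in[0,T],
\end{equation}
in which $Y$ takes values in $\R^m$. For $m=1$ and bounded $\xi$, Diehl and Friz \cite{DF} solved \eqref{e:BSDE} by a flow transformation. Friz, Song, Zhang and Zhang \cite{FSZZ} recently gave the equation an intrinsic meaning through rough semimartingales, and solved it under the natural regularity condition on $H$. Both works pass from short intervals to $[0,T]$ by a comparison principle.

Systems have no comparison principle, and the flow transformation turns them into systems of quadratic BSDEs, which are not solvable in general. Liang and Tang \cite{LT} treat small data, diagonal vector fields and linear vector fields; affine systems are also solved in \cite{FHTZ}. For general $H$, \cite[Theorem~4.21]{FSZZ} gives a global solution provided that an \emph{a priori} bound is known, and \cite[Remark~4.22]{FSZZ} singles out this bound as the open problem of the multidimensional theory. For the more regular Young drivers we refer to \cite{DZ,BS}.

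There is one classical case in which the difficulty disappears. If $\BX$ is the lift of an independent Brownian motion, then \eqref{e:BSDE} becomes a backward doubly stochastic differential equation, and Pardoux and Peng \cite{PP} solve it in every dimension by means of the It\^o isometry. This argument is not available for rougher noise. With fractional Brownian motion, scalar equations were solved by Jing and Le\'on \cite{JL} for linear $H$ and Hurst parameter $h<1/2$, and by Jing \cite{Jing} for nonlinear $H$ and $h>1/2$. We know of no earlier global result for general nonlinear systems with any $h<1/2$.

Our aim is to prove such a result for all fractional drivers covered by the level-$2$ theory of \cite{FSZZ}. Let $\BX=\BB$ be the lift of a fractional Brownian motion with $h\in(1/3,1/2)$, independent of $W$. Let $f$ be random and Lipschitz, let $H\in C_b^\infty$, and suppose that
\begin{equation}\label{e:moment}
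\E\exp(|\xi|^a)<\infty\quad\text{for some } a>\frac1h-2 .
\end{equation}
Theorem~\ref{thm:main} shows that \eqref{e:BSDE} has a solution on $[0,T]$ for almost every realization of $\BB$, for every $m$ and $T$. It is unique among the solutions that have integrability of the type \eqref{e:moment} and that depend, after time $t$, only on the fractional noise after time $t$. It is also locally Lipschitz in $\xi$. Since $1/h-2<1$, one exponential moment of $\xi$ is always enough. Adding $W$ to the unknowns then gives the same result for random vector fields $H(W_t,Y_t)$, a case left open in \cite[Remark~4.19]{FSZZ}. Theorem~\ref{thm:sharp} shows that the exponent in \eqref{e:moment} is optimal: for every $a<1/h-2$, uniqueness fails for a system of two equations with $f=0$.

The exponent has a simple heuristic explanation. A martingale of size $R$ can make about $R^2$ steps of unit length within any interval $J$. If the steps are synchronized with the oscillations of the driver, then $\int_J H(Y)\,d\BB$ has size $|J|^hR^{2-2h}$. This is superlinear in $R$, so pathwise estimates do not close. If the martingale is independent of the driver, Gaussian cancellation reduces the size to $|J|^hR^{1-2h}$. The rough term is then of order one on intervals of length $R^{-(1/h-2)}$. Its total contribution is at most of order $R^{1/h-2}$, which is sublinear exactly when $h>1/3$, and the linearized equation grows like $\exp(R^{1/h-2})$.

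Two difficulties have to be overcome to turn this into a proof. First, the martingale part of $Y$ is not independent of the driver. On an interval $[s,t]$ we therefore expand $Y$ around the solution of the classical BSDE with terminal value $Y_t$, which does not see the fresh noise in $[s,t]$. The difference solves a rough equation with a new driver that is conditionally Gaussian and small. An induction over finitely many scales keeps the difference in the perturbative regime. Second, the resulting local estimates are conditional on the past of $W$ and the future of $\BB$, and these $\sigma$-algebras do not form a filtration. We combine the estimates by an elementary exponential inequality, Lemma~\ref{lem:two}.

Several ideas are borrowed. Expanding around a simpler solution to gain from randomness goes back to Bourgain \cite{Bo} and Da Prato and Debussche \cite{DD}, and our new driver resembles the averaged fields of Catellier and Gubinelli \cite{CG}. The Gaussian scaling of oscillating integrands appears in the work of Hairer and Li \cite{HL}. The splitting of fractional noise into memory and innovation is used as in \cite{Ha}, and our covariance estimate is of the type studied in \cite{FGGR}. Controlling linear equations by a number of greedy intervals is due to Cass, Litterer and Lyons \cite{CLL}.

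The result is probabilistic in the driver. The exceptional set of paths may depend on $(\xi,f,H)$, and we do not claim the $L^\infty$ bound assumed in \cite[Theorem~4.21]{FSZZ}; a moment bound takes its place. We also make no attempt to optimize the regularity of $H$.

{\em Organization of Paper.}
Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:frozen} contains the estimates for a fixed driver, and Section~\ref{sec:random} those that use its randomness. Section~\ref{sec:systems} proves the \emph{a priori} estimate, well-posedness, and the optimality of \eqref{e:moment}. Appendix~\ref{app} records a classical BSDE estimate.

{\em Mathematical Roadmap.}
Lemma~\ref{lem:bounded} gives crude bounds, polynomial in the size of the solution. Proposition~\ref{prop:block} starts from them and uses the Gaussian Lemma~\ref{lem:gauss} to reach intervals of nearly optimal length. Together with Lemma~\ref{lem:two}, this bounds the number $N$ of unit oscillations of a rough integral by a sublinear power of the size of $Y$ (Proposition~\ref{prop:tail}). Conversely, the size of $Y$ is at most linear in $N$. The two bounds give Theorem~\ref{thm:apriori}, and in particular all exponential moments of $N$. These are what the stability estimate of Lemma~\ref{lem:stab} needs, both for uniqueness and for removing a truncation of $H$. The truncated systems are solved by \cite[Theorem~4.21]{FSZZ}.

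\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Assumptions}

\begin{itemize}[leftmargin=1.2em]
\item {\it Probability space:} $(\Omega',\PP')$ carries a $d$-dimensional Brownian motion $W$ with augmented filtration $(\F_t)_{t\le T}$. The space $(\Omega'',\PP'')$ carries a $d$-dimensional Brownian motion $(w_x)_{x\ge0}$, and $\CB_t:=\sigma(w_x-w_t:x\ge t)$. We work under $\PP=\PP'\otimes\PP''$ and complete all $\sigma$-algebras. The expectation $\E'$ acts on $\omega'$ only. Martingales, stopping times and It\^o integrals refer to $(\F_t)$, with $\omega''$ frozen.

\item {\it Rough paths:} We write $X_{s,t}=X_t-X_s$, and $\|\BX\|_J:=\|X\|_{p\var;J}+\|\mathbb X\|_{p/2\var;J}^{1/2}$ for a rough path $\BX=(X,\mathbb X)$ and an interval $J$. The H\"older norm $\|\BX\|_{\alpha;J}$ is homogeneous in the same way.

\item {\it Fractional noise:} The $d$-dimensional fractional Brownian motion $B$ is given by the time-reversed Mandelbrot--Van Ness formula
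\[
B_{s,t}=c_h\int_0^\infty\big((x-t)_+^{h-1/2}-(x-s)_+^{h-1/2}\big)\,dw_x,
\]
where $u_+^{h-1/2}=0$ for $u\le0$. Its lift $\BB$ is the limit of the lifts of its piecewise linear interpolations \cite{CQ}, \cite[Chapter~15]{FV}. The restriction of $\BB$ to $[t,T]$ is $\CB_t$-measurable.

\item {\it Semimartingales:} If $S=M+V$ is a continuous semimartingale with local martingale part $M$, we set $\sz S_{[s,t]}:=(\operatorname{tr}\langle M\rangle_{s,t})^{1/2}+\|V\|_{1\var;[s,t]}$.

\item {\it Norms:} $\|\cdot\|_q$ is the norm of $L^q(\PP)$, and $\|\zeta\|_{q,\sigma}:=\E'[|\zeta|^q|\F_\sigma]^{1/q}$ for a stopping time $\sigma$. We put $\|\zeta\|_{\psi_a}:=\inf\{x>0:\E\exp(|\zeta/x|^a)\le2\}$, which is comparable to $\sup_{q\ge4}q^{-1/a}\|\zeta\|_q$. Finally, $Y_s^*:=\sup_{[s,T]}|Y|$ and $Y^*:=Y_0^*$.
\end{itemize}

The following assumptions are in force throughout.

\smallskip\noindent{\bf Assumption $(\mathbf A_{\mathbf{par}})$.}
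{\it We have $h\in(1/3,1/2)$ and $1/h-2<b<a\le1$. The numbers $\alpha=1/p\in(1/3,h)$ and $p_0>2$ satisfy
\[
\nu:=p_0\big(\tfrac12-h\big)<\tfrac12,\qquad \eta:=b\alpha-\nu>0 .
\]}

\noindent{\bf Assumption $(\mathbf A_{f,H})$.}
{\it The terminal value $\xi$ is $\F_T$-measurable. The generator $f:\Omega'\times[0,T]\times\R^m\times\R^{m\times d}\to\R^m$ is progressively measurable and $L$-Lipschitz in $(y,z)$, with $|f(t,0,0)|\le L$. The map $H:\R^m\to\R^{m\times d}$ belongs to $C_b^\infty$.}

\smallskip
Since $bh>1-2h$, the inequalities in $(\mathbf A_{\mathbf{par}})$ hold when $\alpha$ is close to $h$ and $p_0$ is close to $2$. Note that $\eta<1$. With $\varepsilon_0:=h-\alpha$, we measure the size of the noise by
\[
\Xi_t:=\|\BB\|_{\alpha;[t,T]}+\sup_{u\in[t,T],\ x>0}\frac{|w_{u+x}-w_u|}{x^{1/2-\varepsilon_0}+x^{1/2+\varepsilon_0}} .
\]
This variable is $\CB_t$-measurable, nonincreasing in $t$, and has all moments.

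Constants $C$ may depend on $T$, $L$, the dimensions, the parameters in $(\mathbf A_{\mathbf{par}})$, a bound $K$ for the noise, and bounds for finitely many derivatives of the vector fields involved. Other dependencies are indicated by subscripts.

\subsection{Joint Lifts and the Notion of Solution}

We use the following facts from \cite[Chapter~10]{FV}. A rough differential equation (RDE) with $C_b^3$ vector fields, driven by a weakly geometric $p$-rough path $\mathbf x$, has a unique solution. The solution has a canonical lift $\mathbf y$, which is continuous in $\mathbf x$ and the initial value, and
\begin{equation}\label{e:RDE}
\|\mathbf y\|_J\le C(1+\|\mathbf x\|_J)^p .
\end{equation}
Linear RDEs have global solutions that are continuous in $\mathbf x$. Their flow and its inverse are bounded by a constant on every interval $J$ with $\|\mathbf x\|_J\le1$.

Let $\BX$ be an adapted weakly geometric $p$-rough path and $S$ a continuous semimartingale. As in \cite{DOR,FZK}, the \emph{joint lift} $\BJ(\BX,S)$ is the rough path over $(X,S)$ whose second level consists of $\mathbb X$, the Stratonovich integral $\int_s^tS_{s,r}\otimes\circ dS_r$, the It\^o integral $\int_s^tX_{s,r}\otimes dS_r$, and
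\[
\int_s^tS_{s,r}\otimes dX_r:=S_{s,t}\otimes X_{s,t}-\int_s^tdS_r\otimes X_{s,r}.
\]

\begin{lemma}\label{lem:lift}
For $q\ge2$ and stopping times $\sigma\le\tau$,
\[
\big\|\,\|\BJ(\BX,S)\|_{[\sigma,\tau]}\big\|_{q,\sigma}\le C_q\big\|\,\|\BX\|_{[\sigma,\tau]}+\sz S_{[\sigma,\tau]}\big\|_{q,\sigma}.
\]
If $\BX^n\to\BX$ in $p$-variation and $\sz{S^n-S}_{[0,T]}\to0$, both in probability, then $\BJ(\BX^n,S^n)\to\BJ(\BX,S)$ in probability.
\end{lemma}

\begin{proof}
For a continuous adapted $X$ and a continuous local martingale $M$, put $\Pi_{s,t}=\int_s^tX_{s,r}\otimes dM_r$. Since $2/p<1/p+1/2$, \cite[Theorem~1.1]{FZK} gives
\[
\big\|\,\|\Pi\|_{p/2\var}\big\|_{L^{q/2}(\PP')}\le C_q\big\|\,\|X\|_{p\var}\big\|_{L^q(\PP')}\big\|\sz M\big\|_{L^q(\PP')};
\]
see also \cite[Lemma~A.2]{FSZZ}. Combine this with L\'epingle's inequality and the elementary bounds for integrals against paths of finite variation. The conditional form follows by starting the processes at $\sigma$, stopping them at $\tau$, and multiplying by the indicator of a set in $\F_\sigma$. Continuity follows by bilinearity and localization.
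\end{proof}

\begin{remark}\label{rem:approx}
Suppose that $U$ solves an RDE driven by $\BJ(\BX,S)$, with $\BX$ deterministic and geometric. Keep $S$ and replace $\BX$ by smooth approximations. The corresponding solutions and their lifts are those of Stratonovich calculus \cite[Section~17.2]{FV}, and they converge in probability by Lemma~\ref{lem:lift}. Thus the classical rules of calculus extend to $\BX$. For example, rough integration is associative. Also, if $G=\int\Psi(U)\,d\BX$ and $\hat S$ is a linear image of $S$, then the canonical lift of $(G,\hat S)$ is $\BJ(\BG,\hat S)$.
\end{remark}

\begin{definition}\label{def:sol}
Let $\BX$ be a deterministic geometric $p$-rough path. A \emph{solution} of \eqref{e:BSDE} consists of a continuous adapted $Y$ and a progressively measurable $Z$ with $\int_0^T|Z_r|^2dr<\infty$, such that $Y_T=\xi$ and $Y$ solves the RDE
\begin{equation}\label{e:forward}
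dY=-H(Y)\,d\BX+dS,\qquad dS_r=-f(r,Y_r,Z_r)\,dr+Z_r\,dW_r,
\end{equation}
driven by $\BJ(\BX,S)$.
\end{definition}

This is the notion of \cite[Definition~4.1]{FSZZ}. Indeed, both notions require that $Y_{s,t}+H(Y_s)X_{s,t}-S_{s,t}$ have finite $p/2$-variation; see the discussion after that definition. The two compensated Riemann sums for the rough integral differ by $\sum DH(Y_s)\int_s^tdS_r\otimes X_{r,t}$. This is a stochastic integral whose integrand tends uniformly to zero with the mesh. For $\BX=\BB(\omega'')$, Definition~\ref{def:sol} does not depend on the choice of $p\in(1/h,3)$.

\begin{definition}\label{def:causal}
A \emph{causal solution} is a measurable pair $(Y,Z)$ on $\Omega'\times\Omega''$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For a.e.\ $\omega''$, it solves \eqref{e:BSDE} with $\BX=\BB(\omega'')$.
\item For every $t$, its restriction to $[t,T]$ is $\F_T\otimes\CB_t$-measurable.
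\end{enumerate}
It belongs to the class $\mathscr E$ if there is $a'>1/h-2$ such that $\E'\exp((Y^*)^{a'})<\infty$ for a.e.\ $\omega''$.
\end{definition}

Condition (ii) corresponds to the measurability required in \cite{PP} and to the backward causality of \cite[Section~5]{FSZZ}.

\section{Rough Stochastic Analysis for a Fixed Driver}\label{sec:frozen}

In this section, $\BX$ is a deterministic geometric $\alpha$-H\"older rough path whose norm on the time interval under consideration is at most $K$.

Here and in the sequel, $F\in C_b^\infty(\R^m,\R^{n\times d})$ is a map whose first $m$ rows are those of $H$. Given a solution $(Y,Z)$, we let $\BI$ be the canonical lift of
\[
I:=\int F(Y)\,d\BX,
\]
and we write $I^H$ for the first $m$ components of $I$. For $J=[s,t]$, let $N(J)=N(s,t)$ be the largest number of subintervals $J'\subset J$ with disjoint interiors and $\|\BI\|_{J'}\ge1$. Equivalently, $N(s,t)$ counts the $i\ge1$ with $\tau_i\le t$, where
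\begin{equation}\label{e:greedy}
\tau_0=s,\qquad\tau_{i+1}=\inf\{r\ge\tau_i:\|\BI\|_{[\tau_i,r]}\ge1\}.
\end{equation}
For $s\le u\le t$ we have
\begin{equation}\label{e:Nprop}
N(s,t)\le N(s,u)+N(u,t)+\one_{\{\|\BI\|_{[s,t]}\ge1\}},\qquad|I_{s,u}|\le N(s,t)+1 .
\end{equation}

\subsection{Polynomial Estimates}

\begin{lemma}\label{lem:local}
For $q\ge1$, $\ell\le1$ and stopping times $\sigma\le\tau\le\sigma+\ell$,
\[
\big\|\,\|\BI\|_{[\sigma,\tau]}\big\|_{q,\sigma}\le C_q\,\ell^{1/3}\big(1+\|\sz S_{[\sigma,\tau]}\|_{3q,\sigma}\big)^3 .
\]
\end{lemma}

\begin{proof}
Let $\delta=\ell^\alpha$. The pair $(Y,I/\delta)$ solves an RDE driven by $\BJ(\delta^{-1}\BX,S)$, where $\delta^{-1}\BX$ denotes the dilation of $\BX$. Its vector fields are bounded in $C_b^3$ uniformly in $\delta$, and $\|\delta^{-1}\BX\|_{[\sigma,\tau]}\le K$. Apply \eqref{e:RDE} and Lemma~\ref{lem:lift}, and use $p<3$.
\end{proof}

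\begin{lemma}\label{lem:bounded}
Let $R\ge1$, and let $\sigma\le\tau$ be stopping times such that $|Y|\le R$ on $[\sigma,\tau]$ whenever $\sigma<\tau$. Let $q\ge1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\|\sz S_{[\sigma,\tau]}\|_{q,\sigma}\le C_qR^4$.
\item If $\tau\le\sigma+\ell$ with $\ell\le1$, then $\PP'(N(\sigma,\tau)\ge k\,|\,\F_\sigma)\le(C_q\ell^{1/3}R^{12})^{qk}$ for all integers $k\ge1$.
\item $\E'e^{\lambda N(\sigma,\tau)}\le C_{\lambda,R}$ for all $\lambda>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\ell_0=cR^{-6}$ and $\sigma_0=\sigma$. Let $\sigma_{i+1}$ be the minimum of $\sigma_i+\ell_0$, $\tau$, and the first time at which $\int_{\sigma_i}^{\cdot}|Z|^2dr=100R^2$. If $c$ is small, then $\int_{\sigma_i}^{\sigma_{i+1}}|f|\,dr\le R$, so that $\sz S_{[\sigma_i,\sigma_{i+1}]}\le11R$. Decreasing $c$, we get $\|I_{\sigma_i,\sigma_{i+1}}\|_{2,\sigma_i}\le R$ from Lemma~\ref{lem:local}. By \eqref{e:forward} and the It\^o isometry,
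\[
\E'\Big[\int_{\sigma_i}^{\sigma_{i+1}}|Z_r|^2dr\,\Big|\,\F_{\sigma_i}\Big]\le(2R+R+R)^2=16R^2 .
\]
Hence, on $\{\sigma_i<\tau\}$, we have $\sigma_{i+1}=(\sigma_i+\ell_0)\wedge\tau$ with conditional probability at least $1/2$. This can happen for at most $1+T/\ell_0$ indices. The number of $i$ with $\sigma_i<\tau$ therefore has conditional expectation at most $2(1+T/\ell_0)$, and
\[
\E'\Big[\int_\sigma^\tau|Z_r|^2dr\,\Big|\,\F_\sigma\Big]\le CR^8 .
\]
The same bound holds from every stopping time between $\sigma$ and $\tau$. The energy inequality for increasing processes \cite[Lemma~3.1]{FSZZ} extends it to all conditional moments, and (i) follows.

(ii) By (i) and Lemma~\ref{lem:local}, the claim holds for $k=1$. Apply this successively at the stopping times \eqref{e:greedy} started from $\sigma$.

(iii) Divide $[0,T]$ into intervals so short that the bound in (ii) is at most $(2e^\lambda)^{-k}$. Use \eqref{e:Nprop} and condition successively.
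\end{proof}

\subsection{Differences of Solutions}

Define $\Phi\in C_b^\infty$ by $\Phi(y,\bar y)=\int_0^1DH(\bar y+\theta(y-\bar y))\,d\theta$. For $x\in\R^d$ we regard $\Phi(y,\bar y)x$ as an $m\times m$ matrix, so that $H(y)x-H(\bar y)x=(\Phi(y,\bar y)x)(y-\bar y)$. A pair of solutions is a solution of a system in $\R^{2m}$. For such a pair, we always include the entries of $\Phi$ among the rows of $F$.

\begin{lemma}\label{lem:stab}
Suppose that $(Y,Z)$ and $(\bar Y,\bar Z)$ satisfy \eqref{e:forward}, with the same $f$ and $H$, up to a stopping time $\tau$. Put $\Delta=Y-\bar Y$, and let $\Gamma$ solve $d\Gamma=\Gamma\,\Phi(Y,\bar Y)\,d\BX$ with $\Gamma_0=\mathrm{Id}$. Then
\begin{equation}\label{e:linear}
\Gamma_t\Delta_t=\Delta_0+\int_0^t\Gamma_r\,d(S-\bar S)_r,\qquad t\le\tau .
\end{equation}
There is a constant $\lambda_0$ such that, if $\sup_{[0,\tau]}|\Delta|\in L^4(\PP')$, then
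\begin{equation}\label{e:stab}
\E'\Big[\sup_{[0,\tau]}|\Delta|^2+\int_0^\tau|Z_r-\bar Z_r|^2dr\Big]\le C\,\big\|e^{\lambda_0N(0,\tau)}\big\|_{L^6(\PP')}\|\Delta_\tau\|^2_{L^4(\PP')} .
\end{equation}
\end{lemma}

\begin{proof}
For smooth $X$, the process $\Gamma$ has finite variation and \eqref{e:linear} is the product rule. The general case follows by Remark~\ref{rem:approx}.

For \eqref{e:stab}, we may assume that the right-hand side is finite. Take the times \eqref{e:greedy} with $s=0$ and put $\Gamma^i_r=\Gamma_{\tau_i}^{-1}\Gamma_r$. On $[\tau_i,\tau_{i+1}]$, the operator norms of $\Gamma^i$ and its inverse are at most a constant $C_0\ge1$. By \eqref{e:linear}, the process $\Gamma^i\Delta$ has diffusion coefficient $\Gamma^i(Z-\bar Z)$ there, and its drift is bounded by $LC_0^2(|\Gamma^i\Delta|+|\Gamma^i(Z-\bar Z)|)$. Set
\[
\mathcal V_r=C_0^{2i}e^{\mu r}|\Gamma_r^i\Delta_r|^2,\qquad r\in[\tau_i,\tau_{i+1}).
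\]
The jumps of $\mathcal V$ at the times $\tau_i$ are nonnegative. For a large constant $\mu$, It\^o's formula shows that $\mathcal V-(2C_0^2)^{-1}\int_0^\cdot|Z-\bar Z|^2dr$ is a local submartingale up to $\tau$. With $\lambda_0=2\log C_0$, we also have
\[
C_0^{-2}|\Delta_r|^2\le\mathcal V_r\le Ce^{\lambda_0N(0,\tau)}|\Delta_r|^2,\qquad r\le\tau .
\]
Thus $\sup\mathcal V$ is integrable and the localization can be removed. Writing $\zeta=e^{\lambda_0N(0,\tau)}|\Delta_\tau|^2$, we obtain $\E'\int_0^\tau|Z-\bar Z|^2dr\le C\E'\zeta$ and $|\Delta_{r\wedge\tau}|^2\le C\E'[\zeta|\F_r]$. Doob's inequality in $L^{3/2}$ and H\"older's inequality give \eqref{e:stab}.
\end{proof}

\subsection{Compactly Supported Vector Fields}

\begin{proposition}\label{prop:compact}
Let $R\ge1$. Suppose that $|\xi|\le R$ and that $H(y)=0$ for $|y|\ge R$. For every $\BX$, \eqref{e:BSDE} has exactly one solution with bounded $Y$. It satisfies $|Y|\le CR$, with $C$ independent of $\BX$ and $K$. For $\BX=\BB$, it has a version that is a causal solution.
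\end{proposition}

\begin{proof}
Let $(Y,Z)$ be a bounded solution on $[s,T]$, let $t\ge s$, and let $\tau$ be the first time after $t$ at which $|Y|\le R$. The rough integral vanishes on $[t,\tau]$. Lemma~\ref{lem:BSDE}, applied to the stopped process, gives $|Y_t|\le CR$.

By \cite[Theorem~4.21]{FSZZ}, a system with bounded $\xi$, with $f$ as in $(\mathbf A_{f,H})$ and with $H\in C_b^3$ has a bounded solution on $[0,T]$, provided that one constant bounds all solutions with finite rough semimartingale seminorm on all intervals $[s,T]$. Such solutions are bounded, so we have just checked this hypothesis. Uniqueness follows from Lemmas~\ref{lem:bounded}(iii) and~\ref{lem:stab}.

Fix $t$. Let $\mathscr S_t$ be the separable Banach space of adapted pairs $(Y,Z)$ on $[t,T]$, with $Y$ continuous and with squared norm $\E'[\sup|Y|^2+\int|Z|^2dr]$. Geometric $\alpha$-H\"older rough paths on $[t,T]$ form a Polish space. The solution is a function from this space to $\mathscr S_t$, and its graph is closed by Lemma~\ref{lem:lift} and the continuity of RDE solutions. The function is therefore Borel \cite[Theorem~14.12]{Ke}. Its composition with $\BB|_{[t,T]}$ has an $\F_T\otimes\CB_t$-measurable version. By uniqueness, this version agrees with the restriction of the solution on $[0,T]$.
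\end{proof}

\section{Estimates for the Fractional Driver}\label{sec:random}

From now on, $\BX=\BB$.

\subsection{A Gaussian Estimate}

\begin{lemma}\label{lem:gauss}
Let $J=[s,t]$ with $|J|\le1$. Let $U$ be an $\F_T\otimes\CB_t$-measurable process that is a continuous semimartingale on $J$ for a.e.\ $\omega''$. Let $\Psi\in C_b^\infty$, and let $\BG$ be the lift of $G=\int\Psi(U)\,d\BB$. Then, for all $q\ge1$,
\[
\E\big[\|\BG\|_J^q\,\big|\,\F_T\otimes\CB_t\big]^{1/q}\le C_q|J|^\alpha\Big(\big(1+\|U\|_{p_0\var;J}\big)^\nu+\Xi_t\Big).
\]
\end{lemma}

\begin{proof}
{\bf Step 1.} We first consider deterministic integrands. Let $X$ be the piecewise linear interpolation of a fractional Brownian motion along a uniform partition of $J$. All constants will be independent of this partition.

The function $r\mapsto|r-u|^{2h}-|r-v|^{2h}$ has total variation $4|v-u|^{2h}$ on $\R$. Therefore $r\mapsto\E[B^i_{u,v}B^j_{s,r}]$ has variation at most $2|v-u|^{2h}$. An increment $X_{u,v}$ is a sum of at most three terms $\theta B_{u',v'}$ with $\theta\in[0,1]$ and $\theta|v'-u'|\le|v-u|$. Since $\theta\le\theta^{2h}$, and interpolation does not increase total variation,
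\begin{equation}\label{e:cov}
\big\|r\mapsto\E[X^i_{u,v}X^j_{s,r}]\big\|_{1\var;J}\le6|v-u|^{2h}.
\end{equation}
In particular, the two-dimensional $\frac1{2h}$-variation of the covariance over $[u,v]^2$ is at most $C|v-u|^{2h}$. By \cite[Theorem~10.4]{FH}, $\|\mathbb X_{u,v}\|_2\le C|v-u|^{2h}$.

Let $\varphi,\psi$ be scalar functions bounded by one, constant on the intervals $J_1<\dots<J_k$ of a partition of $[u,v]$. Then
\[
\int_{u<r<r'<v}\varphi_r\psi_{r'}\,dX^i_r\,dX^j_{r'}=\sum_l\varphi_{J_l}\psi_{J_l}\mathbb X^{ij}_{J_l}+\sum_{l<l'}\varphi_{J_l}\psi_{J_{l'}}X^i_{J_l}X^j_{J_{l'}} .
\]
By \eqref{e:cov}, the absolute values of all covariances of the increments $X_{J_l}$ sum to at most $C\sum_l|J_l|^{2h}\le Ck^{1-2h}|v-u|^{2h}$. Apply the triangle inequality to the first sum and Wick's formula to the second. This gives
\begin{equation}\label{e:step}
\Big\|\int_u^v\varphi\,dX^i\Big\|_2^2+\Big\|\int_{u<r<r'<v}\varphi_r\psi_{r'}\,dX_r^i\,dX_{r'}^j\Big\|_2\le Ck^{1-2h}|v-u|^{2h}.
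\end{equation}

Now let $\phi$ be continuous and matrix-valued, with $|\phi|\le1$, and put $\mathsf v=1+\|\phi\|_{p_0\var;J}$. Freezing $\phi$ between its successive displacements of size $2^{-l}$ gives a step function within $2^{-l}$ of $\phi$. Telescoping, we write $\phi=\sum_{l\ge0}\phi^l$, where $|\phi^l|\le3\cdot2^{-l}$ and $\phi^l$ has at most $C(2^l\mathsf v)^{p_0}$ steps. Let $(G^\phi,\mathbb G^\phi)$ be the lift of $\int\phi\,dX$. Since $p_0(1-2h)=2\nu<1$, \eqref{e:step} yields
\[
\|G^\phi_{u,v}\|_2^2+\|\mathbb G^\phi_{u,v}\|_2\le C\sum_{l,l'\ge0}2^{-l-l'}\big(2^{l\vee l'}\mathsf v\big)^{2\nu}|v-u|^{2h}\le C\mathsf v^{2\nu}|v-u|^{2h}.
\]
All moments of Gaussian polynomials of degree two are equivalent. Kolmogorov's criterion for rough paths \cite[Theorem~3.1]{FH} therefore gives
\begin{equation}\label{e:detphi}
\big\|\,\|\BG^\phi\|_J\big\|_q\le C_q\mathsf v^\nu|J|^\alpha .
\end{equation}

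{\bf Step 2.} We next remove the memory of the noise. For $r\in J$,
\[
B_r-B_t=c_h\int_r^t(x-r)^{h-1/2}dw_x+\bar B_r,\qquad\bar B_r:=c_h\int_t^\infty\big((x-r)^{h-1/2}-(x-t)^{h-1/2}\big)dw_x .
\]
Integration by parts gives, for $r<t$,
\[
|\partial_r\bar B_r|\le C\int_t^\infty(x-r)^{h-5/2}|w_x-w_t|\,dx\le C\,\Xi_t\,(t-r)^{\alpha-1}.
\]
Hence $\|\bar B\|_{1\var;J}\le C\Xi_t|J|^\alpha$. On an extension of the space, let $\bar B'$ be an independent copy of $\bar B$. The increments of $B'=B-\bar B+\bar B'$ on $J$ are those of a fractional Brownian motion, and they are independent of $\F_T\otimes\CB_t$.

We can thus apply \eqref{e:detphi} conditionally to the interpolations of $B'$, with $\phi$ a constant multiple of $\Psi(U)$. Returning from $B'$ to $B$ adds to the integral a path of total variation at most $C\|\bar B-\bar B'\|_{1\var;J}$. This increases the homogeneous norm of the lift by at most a constant factor plus a constant times that variation. The claimed bound therefore holds with $B$ replaced by its interpolations. The resulting lifts converge to $\BG$ in probability by Remark~\ref{rem:approx}, and the conditional Fatou lemma completes the proof.
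\end{proof}

\subsection{Rough Integrals along a Causal Solution}

In the rest of this section, $(Y,Z)$ is a causal solution in $\mathscr E$. We fix $K$ and events $(A_s)_{s\le T}$ with
\begin{equation}\label{e:events}
A_s\in\CB_s,\qquad A_s\subset\{\Xi_s\le K\},\qquad A_s\subset A_t\ \text{ for } s\le t .
\end{equation}
For $J=[s,t]$ we put $|\zeta|_{q,J}:=\E[\one_{A_s}|\zeta|^q\,|\,\F_s\otimes\CB_t]^{1/q}$.

\begin{proposition}\label{prop:block}
Let $R\ge1$ and $J=[s,t]$ with $|J|\le R^{-b}$. Suppose that, on an event $\Omega_J\in\F_s\otimes\CB_t$, we have $\big|\sup_J|Y|\big|_{q,J}\le c_qR$ for all $q\ge1$. Then
\[
\big|\,\|\BI\|_J\big|_{q,J}\le C_qR^{-\eta}\quad\text{on }\Omega_J,\text{ for all }q\ge1,
\]
where the constants $C_q$ also depend on the family $(c_q)$.
\end{proposition}

\begin{proof}
Write $\zeta\prec\varrho$ if $|\zeta|_{q,J}\le C_q\varrho$ on $\Omega_J$ for every $q$, with constants independent of $R$. By H\"older's inequality, such bounds can be multiplied. Since $A_s\in\CB_0$, estimates that hold for frozen $\omega''\in A_s$, conditionally on $\F_{s'}$ with $s'\ge s$, can be integrated to estimates for $|\cdot|_{q,J}$.

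{\bf Step 1.} We start with a crude bound. Let $\sigma_j$ be the first time in $J$ at which $|Y|\ge2^j$, or $t$ if there is none, and put $\zeta=1+\sup_J|Y|$. On $\{2^{j-1}\le\zeta<2^j\}$ we have $\sigma_j=t$. By Lemma~\ref{lem:bounded}(i),
\begin{equation}\label{e:crudeS}
\sz S_J\le\sum_{j\ge1}\sz S_{[s,\sigma_j]}\,(2^{1-j}\zeta)^5\prec R^5 .
\end{equation}
Lemma~\ref{lem:local} now gives
\begin{equation}\label{e:crudeI}
\|\BI\|_{J'}\prec|J'|^{1/3}R^{15}\qquad\text{for all intervals }J'\subset J .
\end{equation}

Put $\delta=R^{-\eta}$ and $\ell_i=R^{-48+i\eta/2}$. We prove by induction on $i$ that
\begin{equation}\label{e:induction}
\|\BI\|_{J'}\prec\delta\qquad\text{uniformly over }J'\subset J\text{ with }|J'|\le\ell_i .
\end{equation}
For $i=0$ this follows from \eqref{e:crudeI}. The proposition follows after $\lceil96/\eta\rceil$ steps, a number independent of $R$. Assume \eqref{e:induction} for some $i$, and fix $J'=[s',t']\subset J$ with $|J'|\le\ell_{i+1}$.

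{\bf Step 2.} We compare $Y$ with a process that does not depend on the fresh noise in $J'$. Let $(\tilde Y,\tilde Z)$ solve the classical BSDE
\[
\tilde Y_r=Y_{t'}+\int_r^{t'}f(u,\tilde Y_u,\tilde Z_u)\,du-\int_r^{t'}\tilde Z_u\,dW_u,\qquad r\in J'.
\]
By causality, $\tilde Y$ is $\F_T\otimes\CB_{t'}$-measurable. Lemma~\ref{lem:BSDE} and L\'epingle's inequality give
\begin{equation}\label{e:proxy}
\sz{\tilde Y}_{J'}+\|\tilde Y\|_{p_0\var;J'}\prec R .
\end{equation}
Put $D=Y-\tilde Y$ and $\hat S=S-\tilde Y$, so that $dD=-dI^H+d\hat S$ and $D_{t'}=0$. Let $\rho=R^{-\eta/4}$. The interval $J'$ is a union of at most $2R^{\eta/2}$ intervals of length at most $\ell_i$, so \eqref{e:induction} gives $\sup_{r\in J'}|I_{s',r}|\prec\rho^2$. The drift of $\hat S$ is bounded by $L(|D|+|Z-\tilde Z|)$. By Lemma~\ref{lem:BSDE} with $c=0$,
\begin{equation}\label{e:weak}
\sup_{J'}|D|+\sz{\hat S}_{J'}\prec\rho^2 .
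\end{equation}

{\bf Step 3.} We expand the integrand around $\tilde Y$. Fix an integer $k\ge3+128/\eta$ and put $\epsilon=R^{-32}$, so that $\rho^{k-3}\le\epsilon$. With multi-indices $\beta$, write
\[
F(x+y)=\sum_{|\beta|<k}\frac{y^\beta}{\beta!}\partial^\beta F(x)+F_k(x,y).
\]
Let $\chi$ be a smooth compactly supported function equal to one on $\{|y|\le2\}$. By Taylor's formula, the function $\epsilon^{-1}\chi(y/\rho)F_k(x,y)$ is bounded in $C_b^3$ uniformly in $R$. On $J'$, define
\[
G^\beta=\int\partial^\beta F(\tilde Y)\,d\BB,\qquad G=(G^\beta)_{|\beta|<k},\qquad Q=\int\epsilon^{-1}\chi(D/\rho)F_k(\tilde Y,D)\,d\BB .
\]

By Lemma~\ref{lem:gauss}, the ratio of $\|\BG\|_{J'}$ to $|J'|^\alpha((1+\|\tilde Y\|_{p_0\var;J'})^\nu+\Xi_{t'})$ has bounded moments conditionally on $\F_T\otimes\CB_{t'}$. This $\sigma$-algebra contains $\F_s\otimes\CB_t$, and $\Xi_{t'}\le K$ on $A_s$. Hence \eqref{e:proxy} gives $\|\BG\|_{J'}\prec R^{\nu-b\alpha}=\delta$. For frozen $\omega''$, the rough path $\BG$ is adapted. Lemma~\ref{lem:lift} and \eqref{e:weak} therefore give
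\begin{equation}\label{e:newdriver}
\|\BJ(\delta^{-1}\BG,\hat S)\|_{J'}\prec1 .
\end{equation}

The process $(\tilde Y,D,G,\hat S,Q)$ solves an RDE driven by $\BJ(\BB,(S,\tilde Y))$, with vector fields bounded in $C_b^3$ uniformly in $R$. Let $\Lambda$ be the norm on $J'$ of the resulting lift of $(G,\hat S,Q)$. By \eqref{e:RDE}, Lemma~\ref{lem:lift}, \eqref{e:crudeS} and \eqref{e:proxy}, we have $\Lambda\prec R^{15}$. Let $\mathbf x$ be the induced lift of $(G/\delta,\hat S,\epsilon Q/\delta)$. Its components that do not involve $Q$ form $\BJ(\delta^{-1}\BG,\hat S)$, by Remark~\ref{rem:approx}. The others have variation norm at most $\epsilon\delta^{-1}\Lambda$ on the first level and $\epsilon\delta^{-2}\Lambda^2$ on the second. Since $\epsilon^{1/2}\delta^{-1}\le R^{-15}$, \eqref{e:newdriver} implies
\begin{equation}\label{e:x}
\|\mathbf x\|_{J'}\prec1 .
\end{equation}

{\bf Step 4.} On the event $E=\{\sup_{J'}|D|\le\rho\}$, associativity of rough integration gives
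\[
d(I/\delta)=\sum_{|\beta|<k}\frac{\chi(D)D^\beta}{\beta!}\,d(G^\beta/\delta)+d(\epsilon Q/\delta),\qquad dD=-\delta\,d(I^H/\delta)+d\hat S .
\]
This is an RDE for $(D,I/\delta)$ driven by $\mathbf x$, again with uniformly bounded vector fields. By \eqref{e:RDE} and \eqref{e:x}, $\one_E\|\BI\|_{J'}\prec\delta$. On the other hand, \eqref{e:weak} gives $\one_{E^c}\le(\sup_{J'}|D|/\rho)^l\prec\rho^l$ for every fixed $l$. Taking $l\ge64/\eta$ and using \eqref{e:crudeI}, we get $\one_{E^c}\|\BI\|_{J'}\prec R^{-1}\le\delta$. This proves \eqref{e:induction} for $i+1$.
\end{proof}

\subsection{Exponential Estimates}

The next lemma replaces successive conditioning when the two noises run in opposite directions.

\begin{lemma}\label{lem:two}
Let $0\le t_0<\dots<t_k\le T$, and let $E_i\in\F_{t_i}\otimes\CB_{t_{i-1}}$ satisfy $\PP(E_i\,|\,\F_{t_{i-1}}\otimes\CB_{t_i})\le\varpi$ for $1\le i\le k$. Then, for $\lambda\ge0$,
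\[
\E\exp\Big(\lambda\sum_{i=1}^k\one_{E_i}\Big)\le(1+\varpi e^{2\lambda})^{k/2}.
\]
\end{lemma}

\begin{proof}
Put $u_i=\exp(2\lambda\one_{E_i})$ and $v_i=\E[u_i|\F_T\otimes\CB_{t_i}]$. For $j>i$, the ratio $u_j/v_j$ is $\F_T\otimes\CB_{t_i}$-measurable. Conditioning in the order $i=1,\dots,k$ gives $\E\prod_iu_i/v_i=1$.

Since $\PP$ is a product measure, $v_i$ is $\F_{t_i}\otimes\CB_{t_i}$-measurable, and
\[
\E[v_i|\F_{t_{i-1}}\otimes\CB_0]=\E[u_i|\F_{t_{i-1}}\otimes\CB_{t_i}]\le1+\varpi e^{2\lambda}.
\]
Conditioning in the order $i=k,\dots,1$ gives $\E\prod_iv_i\le(1+\varpi e^{2\lambda})^k$. Now apply the Cauchy--Schwarz inequality to $\prod_iu_i^{1/2}=\prod_i(u_i/v_i)^{1/2}\prod_iv_i^{1/2}$.
\end{proof}

\begin{proposition}\label{prop:tail}
Let $x\ge1$ and suppose that $\|\one_{A_s}Y_s^*\|_{\psi_a}\le x$ for all $s$. Then, for all $s_0\in[0,T)$, $\lambda\ge1$ and $R\ge x$,
\begin{equation}\label{e:tail}
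\PP\big(A_{s_0}\cap\{N(s_0,T)\ge(2T+2)R^b\}\big)\le C_\lambda e^{-\lambda R^b}+CR^{48}e^{-(R/x)^a}.
\end{equation}
The constants do not depend on $x$ or on the events in \eqref{e:events}.
\end{proposition}

\begin{proof}
We may assume that $R$ exceeds a constant depending on $\lambda$. Let $\mathcal D_j$ be the partition of $[s_0,T]$ into $2^j$ equal intervals. Let $j_0\le j_1$ be the smallest nonnegative integers for which these have length at most $R^{-b}$ and $R^{-48}$, respectively. Then $2^{j_0}\le(2T+1)R^b$ and $2^{j_1}\le(2T+1)R^{48}$. Iterating \eqref{e:Nprop}, we obtain
\begin{equation}\label{e:count}
N(s_0,T)\le2^{j_0}+\sum_{j=j_0}^{j_1-1}\sum_{J\in\mathcal D_j}\one_{\{\|\BI\|_J\ge1\}}+\sum_{J\in\mathcal D_{j_1}}N(J).
\end{equation}

For $J=[s,t]\in\mathcal D_j$ with $j_0\le j<j_1$, define
\[
\Omega_J=\Big\{\E\big[\one_{A_s}e^{(Y_s^*/x)^a}\big|\F_s\otimes\CB_t\big]\le e^{(R/x)^a}\Big\},\qquad E_J=A_s\cap\Omega_J\cap\{\|\BI\|_J\ge1\}.
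\]
On $\Omega_J$, the conditional probability of $A_s\cap\{Y_s^*\ge yR\}$ is at most $e^{1-y^a}$ for $y\ge1$, because $R\ge x$. Thus Proposition~\ref{prop:block} applies with constants $c_q$ depending only on $q$ and $a$. It gives
\[
\PP(E_J|\F_s\otimes\CB_t)\le\varpi:=C_qR^{-q\eta}.
\]
By adaptedness and causality, $E_J\in\F_t\otimes\CB_s$. Put $\Sigma_j=\sum_{J\in\mathcal D_j}\one_{E_J}$. Lemma~\ref{lem:two} gives
\begin{equation}\label{e:coarse}
\E e^{\mu\Sigma_j}\le\exp\big(2^{j_1}\varpi e^{2\mu}\big),\qquad\mu\ge0 .
\end{equation}

For the finest scale, let $\tau$ be the first time after $s_0$ at which $|Y|\ge R$, or $T$ if there is none. Put $\Sigma_{j_1}=\one_{A_{s_0}}\sum_{[s,t]\in\mathcal D_{j_1}}N(s\wedge\tau,t\wedge\tau)$. For frozen $\omega''\in A_{s_0}$, Lemma~\ref{lem:bounded}(ii) shows that each summand is at least $k$ with probability at most $\varpi^k$ given $\F_s$, after an increase of $C_q$. If $\varpi e^\mu\le1/2$, successive conditioning gives
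\begin{equation}\label{e:fine}
\E e^{\mu\Sigma_{j_1}}\le\exp\big(2^{j_1+1}\varpi e^{\mu}\big).
\end{equation}

The number of scales is $j_1-j_0+1\le C\log R$. Take $\mu=\lambda(j_1-j_0+1)$, so that $e^{2\mu}\le R^{C\lambda}$. We can choose $q$, depending on $\lambda$ but not on $R$, such that $2^{j_1}\varpi e^{2\mu}\le1/2$ for all large $R$. By H\"older's inequality, \eqref{e:coarse} and \eqref{e:fine}, the sum $\Sigma=\sum_{j=j_0}^{j_1}\Sigma_j$ satisfies $\E e^{\lambda\Sigma}\le e$.

On $A_{s_0}\cap\{Y_{s_0}^*<R\}\cap\bigcap_J\Omega_J$, inequality \eqref{e:count} gives $N(s_0,T)\le(2T+1)R^b+\Sigma$. By Markov's inequality, the rest of $A_{s_0}$ has probability at most $CR^{48}e^{-(R/x)^a}$. This proves \eqref{e:tail}.
\end{proof}

\section{Systems of Rough BSDEs}\label{sec:systems}

\subsection{The \emph{a priori} Estimate}

\begin{theorem}\label{thm:apriori}
Suppose that $\|\xi\|_{\psi_a}\le M$. Let $(Y,Z)$ be a causal solution such that $\E'\exp((Y^*)^a)<\infty$ for a.e.\ $\omega''$. Then, for all $K\ge1$ and $\lambda>0$,
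\begin{equation}\label{e:apriori}
\big\|\one_{\{\Xi_0\le K\}}Y^*\big\|_{\psi_a}\le C(1+M),\qquad\E\big[\one_{\{\Xi_0\le K\}}e^{\lambda N(0,T)}\big]\le C_{\lambda,M}.
\end{equation}
\end{theorem}

\begin{proof}
For $K'\ge1$, let $A_s=\{\Xi_s\le K,\ \E'\exp((Y_s^*)^a)\le K'\}$. By causality, these events satisfy \eqref{e:events}. The number
\[
x:=1+\sup_s\|\one_{A_s}Y_s^*\|_{\psi_a}
\]
is finite. Fix $b'\in(b,1)$. For $y\ge1$, apply \eqref{e:tail} with $\lambda=1$ and $R^b=yx^{b'}$. Then $R^b\ge y$, $(R/x)^a\ge y$, and $R/x\ge R^{1-b/b'}$. The last inequality allows the factor $R^{48}$ to be absorbed into the exponential. We obtain
\[
\PP\big(A_s\cap\{N(s,T)\ge(2T+2)yx^{b'}\}\big)\le Ce^{-y/2},
\]
and hence $\|\one_{A_s}N(s,T)\|_q\le Cq\,x^{b'}$. By \eqref{e:Nprop} and Lemma~\ref{lem:BSDE}, for $q\ge4$,
\[
\|\one_{A_s}Y_s^*\|_q\le C\big(1+\|\xi\|_q+\|\one_{A_s}N(s,T)\|_q\big)\le Cq^{1/a}\big(1+M+x^{b'}\big),
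\]
where we used $a\le1$. Thus $x\le C(1+M+x^{b'})$. Since $b'<1$, this gives $x\le C(1+M)$, with $C$ independent of $K'$.

As $a>b$, the right-hand side of \eqref{e:tail} is now at most $C_{\lambda,M}e^{-\lambda R^b}$, for every $\lambda\ge1$. Hence $\E[\one_{A_0}e^{\lambda N(0,T)}]\le C_{\lambda,M}$ for every $\lambda$. Let $K'\to\infty$.
\end{proof}

\subsection{Global Well-posedness}

\begin{theorem}\label{thm:main}
Let $h\in(1/3,1/2)$, and assume $(\mathbf A_{f,H})$ and \eqref{e:moment}. Then \eqref{e:BSDE}, driven by $\BB$, has a unique causal solution in $\mathscr E$.

Moreover, let $a\in(1/h-2,1]$, and let $(Y,Z)$ and $(\bar Y,\bar Z)$ be the solutions for terminal values with $\|\xi\|_{\psi_a},\|\bar\xi\|_{\psi_a}\le M$. For every $K\ge1$, we have $\|\one_{\{\Xi_0\le K\}}Y^*\|_{\psi_a}\le C(1+M)$ and
\begin{equation}\label{e:lip}
\E\Big[\one_{\{\Xi_0\le K\}}\Big(\sup_{[0,T]}|Y-\bar Y|^2+\int_0^T|Z_r-\bar Z_r|^2dr\Big)\Big]\le C_M\|\xi-\bar\xi\|_4^2 .
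\end{equation}
\end{theorem}

\begin{proof}
{\bf Step 1.} We prove uniqueness. Two causal solutions in $\mathscr E$ form a causal solution of a system in $\R^{2m}$. This solution satisfies the hypotheses of Theorem~\ref{thm:apriori} if $a>1/h-2$ is chosen small enough. Since $K$ is arbitrary, $N(0,T)$ has all exponential moments under $\PP'$ for a.e.\ $\omega''$. Lemma~\ref{lem:stab}, with $\tau=T$, shows that the two solutions coincide.

{\bf Step 2.} We prove existence. We may assume that $a\le1$ in \eqref{e:moment}. With $\chi$ as in the proof of Proposition~\ref{prop:block}, put $H_k=\chi(\cdot/k)H$ and $\xi_k=\xi\one_{\{|\xi|\le k\}}$. Each derivative of $H_k$ is bounded uniformly in $k\ge1$. Proposition~\ref{prop:compact} gives a bounded causal solution $(Y^k,Z^k)$ for the data $(\xi_k,f,H_k)$.

Fix $K$ and put $A=\{\Xi_0\le K\}$. For $l\ge k$, apply Theorem~\ref{thm:apriori} to the system solved by $U=(Y^k,Y^l)$, with the entries of $\Phi$ included in $F$. We find that $\|\one_AU^*\|_{\psi_a}$ and $\|\one_Ae^{\lambda_0N(0,T)}\|_6$ are bounded uniformly in $k$ and $l$. Let $\tau$ be the first time at which $|U|\ge k$, or $T$ if there is none. Up to $\tau$, both components satisfy \eqref{e:forward} with the vector field $H$. Integrating \eqref{e:stab} over $A$ and using H\"older's inequality gives
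\[
\E\Big[\one_A\Big(\sup_{[0,\tau]}|Y^k-Y^l|^2+\int_0^\tau|Z^k-Z^l|^2dr\Big)\Big]\le C_\xi\Big(\|\xi_k-\xi_l\|_4+\big\|\one_{A\cap\{U^*\ge k\}}U^*\big\|_4\Big)^2 .
\]
The right-hand side and $\PP(A\cap\{\tau<T\})$ tend to zero as $k\to\infty$, uniformly in $l\ge k$. Since $K$ is arbitrary, $(Y^k,Z^k)$ converges in probability in $C([0,T])\times L^2([0,T])$ to a pair $(Y,Z)$.

Along a subsequence, the convergence holds in $\PP'$-probability for a.e.\ $\omega''$. For such $\omega''$, the semimartingales in \eqref{e:forward} satisfy $\sz{S^k-S}_{[0,T]}\to0$, and $H_k=H$ near the range of $Y^k$ with probability tending to one. By Lemma~\ref{lem:lift} and the continuity of RDE solutions, $(Y,Z)$ solves \eqref{e:BSDE}. Causality passes to the limit. So does the first bound in \eqref{e:apriori}, by Fatou's lemma, and it implies that the solution belongs to $\mathscr E$.

{\bf Step 3.} To prove \eqref{e:lip}, apply Theorem~\ref{thm:apriori} and Lemma~\ref{lem:stab} to the solutions for $(\xi_k,f,H_k)$ and $(\bar\xi_k,f,H_k)$, with $\tau=T$. The constants do not depend on $k$, and we let $k\to\infty$.
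\end{proof}

\begin{corollary}\label{cor:random}
Let $dU_t=\mu_t\,dt+\sigma_t\,dW_t$, with $U_0$ deterministic and $\mu,\sigma$ bounded and progressively measurable on $\Omega'$. The existence and uniqueness statement of Theorem~\ref{thm:main} remains true when $H(Y_r)$ is replaced by $H(U_r,Y_r)$ with $H\in C_b^\infty$.
\end{corollary}

\begin{proof}
Apply the theorem to the system with terminal value $(U_T,\xi)$, generator $(-\mu,f)$ and vector field $(0,H)$. The variable $U^*$ has Gaussian tails, and the first component of every solution in $\mathscr E$ equals $U$.
\end{proof}

\subsection{Optimality of the Moment Condition}

Let $g$ be a smooth function supported in $[-2,2]$, with $g(u)=u$ on $[-1,1]$.

\begin{theorem}\label{thm:sharp}
Let $h\in(1/3,1/2)$, $m=2$, $d=1$, $f=0$ and $H(y)=(0,\cos(y^1)g(y^2))$. For every $a_0\in(0,1/h-2)$, there is an $\F_T$-measurable $\xi$ for which \eqref{e:BSDE} has two causal solutions that differ for a.e.\ $\omega''$. Both satisfy $\E\exp((Y^*)^{a_0})<\infty$.
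\end{theorem}

\begin{proof}
The first component will be a fast Brownian motion, stopped with probability at least $1/2$ on each of a sequence of intervals. The rough term will amplify the second component enough to make up for this loss.

Put $\theta=h/(1-2h)>1$ and choose $\gamma>1$ with $\gamma\theta a_0<1$. Divide $[0,T)$ into consecutive intervals $J_j=[t_j,t_{j+1}]$, $j\ge1$, with lengths $\ell_j$ proportional to $j^{-\gamma}$. For a constant $\Lambda$ to be chosen, define $\lambda_j$, $\sigma_j$ and $R_j$ by
\[
\lambda_j^{1-2h}\ell_j=\Lambda,\qquad\sigma_j^2=2\lambda_j,\qquad R_j^2=\sigma_j^2\ell_j .
\]
Then $R_j$ is a constant multiple of $j^{\gamma\theta}$.

{\bf Step 1.} We record a property of the noise. For $u\in J_j$, let
\[
O_u=\int_u^{t_{j+1}}e^{-\lambda_j(v-u)}dB_v=\int_0^\infty\lambda_je^{-\lambda_jx}B_{u,(u+x)\wedge t_{j+1}}\,dx,\qquad\Lambda_j=\sigma_j^2\int_{J_j}O_u^2\,du .
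\]
We claim that, for a constant $c_*>0$ depending only on $h$,
\begin{equation}\label{e:OU}
\sup_{J_j}|O|\to0\quad\text{and}\quad\Lambda_j\to\Lambda_*:=2c_*\Lambda\qquad\text{almost surely.}
\end{equation}
The first limit follows from $|O_u|\le C\Xi_0\lambda_j^{-\alpha}$. By scaling, $\E O_u^2=\lambda_j^{-2h}c(\lambda_j(t_{j+1}-u))$ for a bounded function $c$ with a positive limit $c_*$ at infinity. Since $\lambda_j\ell_j\to\infty$, we get $\E\Lambda_j\to\Lambda_*$. By the covariance bound in Step~1 of Lemma~\ref{lem:gauss}, the function $v\mapsto\E[O_uB_v]$ has total variation at most $C\lambda_j^{-2h}$. Hence $\int_{J_j}|\E[O_uO_v]|\,dv\le C\lambda_j^{-2h-1}$, and
\[
\operatorname{Var}\Lambda_j=2\sigma_j^4\iint_{J_j^2}\E[O_uO_v]^2\,du\,dv\le C\ell_j\lambda_j^{1-4h}\le C\Lambda^2R_j^{-2}.
\]
These variances are summable, which proves \eqref{e:OU}.

{\bf Step 2.} We construct the first component $M$ and a stopping time $\tau$, both depending on $W$ only. Let $M_0=0$, and let $\kappa$ be a large constant. On $\{\tau>t_j\}$, put $U_r=M_{t_j}+\sigma_jW_{t_j,r}$ for $r\in J_j$. Let $\mathcal C_j$ be the event that $U$ visits $\pi\mathbb Z$ during $J_j$, first at a point $z$, and that $|U-z|<\kappa R_j$ for the rest of $J_j$. Call $J_j$ \emph{successful} if $\mathcal C_j$ occurs and $U_{t_{j+1}}-z$ has the sign opposite to that of $z$, where $z=0$ counts as positive. On the first unsuccessful interval, let $\tau$ be the first time after the visit at which $|U-z|=\kappa R_j$, or $t_{j+1}$ if there is no such time. Set $M=U$ up to $\tau$, and keep $M$ constant afterwards.

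By the reflection principle, $\PP'(\tau>t_{j+1})\le2^{-j}$, so $\tau<T$ almost surely. After a success, $|M_{t_{j+1}}|\le\max(|M_{t_j}|+\pi,\kappa R_j)$. Hence $|M|\le C_{\Lambda,\kappa}\,j^{\gamma\theta}$ on $[0,t_{j+1}]$. Since $\gamma\theta a_0<1$,
\begin{equation}\label{e:Mtail}
\E\exp\big((2+M^*)^{a_0}\big)<\infty .
\end{equation}
Thus $M$ is a martingale, and $Y=(M,0)$ is a causal solution with terminal value $\xi=(M_T,0)$.

{\bf Step 3.} We estimate the amplification on one interval $J_j=[s,t]$. Freeze $\omega''$ satisfying \eqref{e:OU}, take $j$ large, and work on $\{\tau>s\}$. Write $\E'_r=\E'[\,\cdot\,|\F_r]$ and $P_r=\int_r^t\cos(U)\,d\BB$. The product rule for $O\cos(U)$, justified by Remark~\ref{rem:approx}, gives
\[
P_r=O_r\cos(U_r)-\sigma_j\int_r^tO_u\sin(U_u)\,dW_u .
\]
As $|O|\le1$, it follows that
\begin{equation}\label{e:upper}
\E'_re^{P_r}\le e^{1+\Lambda_j/2},\qquad\E'_se^{2P_s}\le e^{2+2\Lambda_j}.
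\end{equation}
Let $\zeta=P_s-O_s\cos(U_s)$. It\^o's formula gives $\E_s'\zeta^4\le3\Lambda_j^2$. Since $\E_s'\sin^2(U_u)\ge\frac12(1-e^{-2\sigma_j^2(u-s)})$, we also have $\E_s'\zeta^2\ge\Lambda_j/2-1/4\ge\Lambda_j/3$ if $\Lambda_*\ge2$. The variable $\zeta$ is centered, so
\[
\E_s'e^{P_s}\ge\frac1{2e}\E_s'|\zeta|\ge\frac1{2e}\frac{(\E_s'\zeta^2)^{3/2}}{(\E_s'\zeta^4)^{1/2}}\ge\frac{\Lambda_j^{1/2}}{18e}.
\]
Choose $\Lambda$ so that $\Lambda_*^{1/2}>54e$. Then $\E_s'e^{P_s}\ge3$ for large $j$. Next, $\PP'(\mathcal C_j^c|\F_s)\le C/R_j+4e^{-\kappa^2/2}$. By \eqref{e:upper}, we can choose $\kappa$, depending only on $\Lambda_*$, so that $\E_s'[e^{P_s}\one_{\mathcal C_j^c}]\le1$ for large $j$. Reflecting $U$ about $z$ after its first visit preserves its law, the path $\cos(U)$, and hence $P_s$. It also preserves $\mathcal C_j$, on which it exchanges success and failure. Therefore
\begin{equation}\label{e:lower}
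\E'_s\big[e^{P_s}\one_{\{\tau>t\}}\big]=\tfrac12\E_s'\big[e^{P_s}\one_{\mathcal C_j}\big]\ge1 .
\end{equation}

Let $\epsilon=\frac12e^{-2-\Lambda_*/2}$ and $\bar V_r=\epsilon\,\E'_r[\exp(\int_r^t\cos(M)\,d\BB)\one_{\{\tau>t\}}]$. Since $M=U$ on $\{\tau>t\}$, \eqref{e:upper} and \eqref{e:lower} give
\begin{equation}\label{e:sub}
0\le\bar V\le\tfrac12,\qquad\bar V_t=\epsilon\one_{\{\tau>t\}},\qquad\bar V_s\ge\epsilon\one_{\{\tau>s\}} .
\end{equation}
The process $\exp(\int_s^\cdot\cos(M)\,d\BB)\bar V$ is a martingale. By martingale representation and the variation of constants formula \eqref{e:linear}, $\bar V$ solves the linear equation with rough term $\cos(M)\bar V\,d\BB$. Since $g(u)=u$ on $[-1,1]$, the pair $(M,\bar V)$ solves our system on $J_j$.

{\bf Step 4.} We construct the second solution. If $(M,V)$ and $(M,\hat V)$ are bounded solutions on an interval $[s,t]$, then \eqref{e:linear} and Lemma~\ref{lem:bounded}(iii) give
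\begin{equation}\label{e:comp}
V_r-\hat V_r=\E'_r\Big[\exp\Big(\int_r^t\cos(M)\int_0^1g'\big(\hat V+u(V-\hat V)\big)du\;d\BB\Big)(V_t-\hat V_t)\Big].
\end{equation}
In particular, such solutions are ordered if their terminal values are.

On $[0,t_n]$ the process $M$ is bounded, so we may cut off $H$ in its first variable. Proposition~\ref{prop:compact} gives a bounded causal solution $(M,V^n)$ on $[0,t_n]$ with $V^n_{t_n}=2\cdot\one_{\{\tau>t_n\}}$. The constants $0$ and $2$ are zeros of $g$, so \eqref{e:comp} gives $0\le V_r^n\le2\cdot\one_{\{\tau>r\}}$. It then gives $V^{n+1}\le V^n$ on $[0,t_n]$. For each $j$, the variables $V^n_{t_j}$ thus converge in $L^4(\PP')$. By Lemmas~\ref{lem:bounded}(iii), \ref{lem:stab} and~\ref{lem:lift}, the pairs $(M,V^n)$ converge to a causal solution $(M,V)$ on every $[0,t_j]$. The process $V$ vanishes from time $\tau<T$ on, and so does its martingale integrand. Hence $(M,V)$ is a causal solution on $[0,T]$ with terminal value $\xi$. It has the required integrability by \eqref{e:Mtail}.

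Finally, fix $\omega''$ satisfying \eqref{e:OU} and take $j$ large. Backward induction with \eqref{e:sub} and \eqref{e:comp} gives $V^n_{t_j}\ge\epsilon\one_{\{\tau>t_j\}}$ for all $n>j$. Since $\PP'(\tau>t_j)>0$, the limit $V$ is not zero.
\end{proof}

\appendix

\section{An Auxiliary Estimate for Classical BSDEs}\label{app}

The following estimate is standard. We include it because Theorem~\ref{thm:apriori} needs the first constant to be independent of $q$.

\begin{lemma}\label{lem:BSDE}
Let $q\ge4$ and $c\ge0$, and let $P$ be a continuous adapted process on $[s,t]$ with $P_s=0$. Suppose that
\[
Y_r=Y_t+\int_r^tg_u\,du+P_t-P_r-\int_r^tZ_u\,dW_u,\qquad|g_u|\le L(c+|Y_u|+|Z_u|),
\]
and that $\sup|Y|\in L^q(\PP')$. With $\zeta=c+|Y_t|+\sup_{[s,t]}|P|$, we have
\[
\Big\|\sup_{[s,t]}|Y|\Big\|_{q,s}\le C\|\zeta\|_{q,s},\qquad\Big\|\Big(\int_s^t|Z_u|^2du\Big)^{1/2}\Big\|_{q,s}\le C_q\|\zeta\|_{q,s},
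\]
where $C$ depends only on $L$ and $T$.
\end{lemma}

\begin{proof}
Restricting to sets in $\F_s$, we may assume that $\zeta\in L^q(\PP')$. The semimartingale $\hat Y=Y+P$ has diffusion coefficient $Z$ and drift bounded by $L(c+|P|+|\hat Y|+|Z|)$. By \cite[Lemma~3.1]{BDHPS}, the $L^q$ norm of $(\int|Z|^2du)^{1/2}$ is at most $C_q$ times that of $\sup|\hat Y|+\zeta$. It\^o's formula for $e^{\mu r}|\hat Y_r|^2$, with $\mu$ large in terms of $L$, gives $|Y_r|^2\le C\E'[\zeta^2|\F_r]$. The constant in Doob's inequality in $L^{q/2}$ is at most $2$. This proves the first bound, and the second follows.
\end{proof}

\end{document}
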